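\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\obs}{\mathrm{obs}}
\allowdisplaybreaks

\title{Optimal conservative variance estimation for generalized network experiments with stochastic interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

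\begin{document}
\maketitle

\begin{abstract}
Standard errors in network experiments rest on variance estimators that are deliberately biased upward. For generalized network experiments under additive interference, Chattopadhyay, Imai and Zubizarreta gave such an estimator for every stochastic intervention, but no bound on its bias. We determine the smallest bias that any conservative estimator can guarantee, relative to the mean square of the outcomes. Up to universal constants it is the sum of two explicit terms. One is the product of the two largest singular values of the intervention's moment matrix. The other measures how much the intervention uses both treatment levels of a unit. The formula holds for all interventions under Bernoulli designs, and under completely randomized and stratified designs with two or more units per arm. Under balanced complete randomization of $n$ units, an explicit estimator reduces the worst-case bias of the earlier one by a factor of order at least $n$, whatever the intervention. We also prove a corresponding formula for interactions of any fixed order, using a dimension-free gluing lemma for tensors.
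\end{abstract}

\section{Introduction}

When experimental units influence one another, a design-based standard error is only as credible as the interference assumption behind it. \citet{ciz}, henceforth CIZ, studied this problem for \emph{generalized network experiments}, in which the units that can be treated need not be those whose outcomes are of interest. Their estimands average the potential outcomes over stochastic interventions that may differ from unit to unit.

Their most general inferential result, Theorem~4.6, assumes that each outcome is an unknown additive function of the treatments in its cluster. It states that a plug-in estimator of the variance of the Horvitz--Thompson estimator has nonnegative bias. The theorem does not say how large this bias is, or how much of it is unavoidable.

In this paper we answer both questions. Let $\kappa_d$ be the least constant such that some variance estimator has bias between zero and $\kappa_d$ times the mean square of the outcomes, whenever treatments interact up to order $d$. Additive interference is the case $d=1$. For every design, $\kappa_d$ is the value of a semidefinite program whose solution gives an exactly optimal estimator (Section~\ref{sec:general}). Our main results evaluate this program.

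First, under additive interference we prove that
\[
\tfrac14(s_1s_2+\Delta)\le\kappa_1\le 2s_1s_2+91\Delta
\]
(Section~\ref{sec:additive}). Here $s_1$ and $s_2$ are the leading singular values of a matrix of intervention probabilities, and $\Delta$ is computed from the same probabilities by sorting. The constants do not depend on the intervention, the numbers of units and strata, or the treatment probabilities. The lower bound applies to all measurable estimators.

Second, for every fixed $d$ we show that $\kappa_d$ is determined up to constants by two quantities of the same kind (Section~\ref{sec:order}). Here the constants depend on $d$, on a lower bound for the treatment and control probabilities, and on the number of completely randomized strata, which must be sufficiently large.

Finally, we compute $\kappa_d$ exactly in examples (Section~\ref{sec:examples}). For the direct effect with $n$ fair coin flips, it is $8/n$ under additivity and $4$ as soon as pairwise interactions are allowed.

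\paragraph{Related literature.}
Conservative variance estimation goes back to \citet{neyman}, and was developed under interference by \citet{hudgens} and \citet{aronow}. \citet{hms} posed the choice of a quadratic variance bound as a convex program under exposure mappings. Our Theorem~\ref{thm:general} adapts their idea, together with a standard two-prior argument. \citet{klosin} and \citet{yap} also study optimality among quadratic estimators. \citet{hsw} construct conservative estimators for general linear outcome models, and we borrow their device of representing products of outcomes by weights. \citet{park} and \citet{he} give conservative estimators when the interference neighborhoods are known.

The additive model of CIZ comes from \citet{zhang}. In this model, \citet{lu} showed under Bernoulli assignment that doubling the no-interference variance estimator is conservative for the direct effect, and gave related estimators for indirect and total effects. For total effects with low-order interactions, \citet{cortez} proposed a conservative estimator and pointed out the need for tighter ones, and \citet{wang} tightened it using the polynomial structure. To our knowledge, the smallest achievable bias has not previously been determined for general interventions, even for $d=1$.

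\section{Standard errors in the school conflict experiment}

CIZ reanalyzed an anti-conflict program in 28 schools, each with about 50 eligible students. They estimated at $0.41$ the proportion of ineligible students who would talk about conflict if their closest eligible friend were treated. The reported standard error is $0.01$ under stratified interference and $0.51$ under additive interference, so the second confidence interval covers all of $[0,1]$.

This gap may be due to the weaker assumption or to the estimator. Our results identify a cost of each kind. Additivity rules out unbiased variance estimation (Corollary~\ref{cor:unbiased}), and the plug-in estimator loses a further factor that grows with the cluster size (Corollary~\ref{cor:plug}).

\section{Methodological framework}

\subsection{Setup and notation}

There are $K\ge1$ clusters. We omit the cluster index $k$ when discussing one of them. A cluster has $n$ intervention units, indexed by $i$, and $m$ target units, indexed by $j$. The two sets may overlap in any way. The assignment $A\in\{0,1\}^n$ has a known distribution $f$ with support $\Omega$. Let
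\[
p_i=\E A_i\in(0,1),\qquad v_i=p_i(1-p_i),\qquad z_i(a)=(a_i-p_i)/\sqrt{v_i},\qquad z_0=1 .
\]

\begin{assumption}[Independent clusters]\label{as:cluster}
Clusters are randomized independently. The potential outcomes of a cluster are fixed and depend only on its own assignment.
\end{assumption}

The potential outcomes thus form a function $Y:\Omega\to\R^m$, and we observe $Y^\obs=Y(A)$. On $\R^m$ we use the inner product $\ip{x}{x'}=m^{-1}\sum_jx_jx_j'$ and its norm $|x|$. We write $x\otimes x'$ for the operator $y\mapsto\ip{x'}{y}x$.

Let $\cV_d$ be the space of real functions on $\Omega$ that are polynomials of degree at most $d$, and let $\cM_d=\cV_d^m$. These spaces carry the Euclidean norms $\|g\|^2=\E g(A)^2$ and $\|Y\|^2=\E|Y(A)|^2$. In particular, $\|Y\|\le1$ for binary outcomes.

\begin{assumption}[Interference of order $d$]\label{as:order}
For a given $d\ge1$, $Y\in\cM_d$ in every cluster.
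\end{assumption}

The case $d=1$ is the additive interference assumption of CIZ, and $d=n$ is no restriction.

\subsection{Estimands}

Each target unit has an \emph{intervention} $\pi_j:\Omega\to\R$. Probability distributions give the average potential outcomes of CIZ. We allow signed $\pi_j$, which covers their direct, indirect and total effects. With $w(a)=(\pi_j(a)/f(a))_j$, the estimand and the Horvitz--Thompson estimator in a cluster are
\[
\tau(Y)=\frac1m\sum_j\sum_{a\in\Omega}\pi_j(a)Y_j(a),\qquad \hat\tau=\ip{w(A)}{Y^\obs},
\]
and $\E\hat\tau=\tau(Y)$. The overall estimator is $\hat\tau_{\mathrm{HT}}=K^{-1}\sum_k\hat\tau_k$.

\subsection{Measuring conservativeness}

A variance estimator $\widehat V$ is any real measurable function of the assignments and observed outcomes of all clusters. We say that it \emph{attains} $(c_1,\dots,c_K)$ if, for all potential outcomes satisfying Assumption~\ref{as:order},
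\begin{equation}\label{eq:attain}
0\le\E\widehat V-\Var(\hat\tau_{\mathrm{HT}})\le\frac1{K^2}\sum_{k=1}^Kc_k\|Y_k\|^2 .
\end{equation}
Theorem~4.6 of CIZ is the left inequality for $d=1$. We seek the least constants on the right.

\section{Design-based inference}

Assumptions~\ref{as:cluster} and~\ref{as:order} hold throughout. All proofs are in the Supplementary Materials.

\subsection{The general bias expression}\label{sec:general}

Let $H$ range over functions from $\Omega$ to symmetric $m\times m$ matrices, and define
\begin{equation}\label{eq:kappa}
\kappa_d=2\min_H\ \sup_{Y\in\cM_d,\ \|Y\|\le1}\bigl|\tau(Y)^2-\E\ip{Y(A)}{H(A)Y(A)}\bigr| .
\end{equation}

\begin{theorem}[Optimal variance estimator for any design]\label{thm:general}
Some estimator attains $(c_1,\dots,c_K)$ if and only if $c_k\ge\kappa_{k,d}$ for every $k$. If $H_k$ makes the supremum in \eqref{eq:kappa} at most $c_k/2$, one such estimator is
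\begin{equation}\label{eq:Vhat}
\widehat V=\frac1{K^2}\sum_{k=1}^K\Bigl\{\hat\tau_k^2-\ip{Y_k^\obs}{H_k(A_k)Y_k^\obs}+\frac{c_k}2|Y_k^\obs|^2\Bigr\}.
\end{equation}
\end{theorem}

The entries of $H$ can be projected onto $\cV_{2d}$, so for fixed $d$ the problem \eqref{eq:kappa} is a semidefinite program of polynomial size. It does not involve $w$, and the theorem holds for any other weights that are unbiased on $\cM_d$.

\begin{corollary}[Unbiased variance estimation]\label{cor:unbiased}
Suppose that the $\pi_j$ are probability distributions. For any design and any $d\ge1$, $\Var(\hat\tau_{\mathrm{HT}})$ has an unbiased estimator if and only if, in each cluster, all the $\pi_j$ are the same point mass.
\end{corollary}

\subsection{Variance estimation under additive interference}\label{sec:additive}

Define $U:\cV_1\to\R^m$ by $(Ug)_j=\sum_a\pi_j(a)g(a)$. Let $s_1\ge s_2\ge\cdots$ be its singular values, padded with zeros. Put
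\[
q_i=Ua_i,\qquad \bar q_i=U(1-a_i),\qquad r_i=|q_i|\,|\bar q_i| .
\]
The vectors $q_i$ and $\bar q_i$ list the weight that each intervention gives to treating and to not treating unit $i$. Order the units so that $r_i/v_i$ is nonincreasing. Let $L$ be the shortest initial segment with $\sum_{i\in L}v_i\ge1/4$, or the set of all units if there is none, and define
\[
\Delta=\Bigl(\sum_{i\in L}r_i^2/v_i\Bigr)^{1/2}.
\]
When every $p_i$ is $1/2$, this is simply $\Delta=2\max_ir_i$.

\begin{assumption}[Regular design]\label{as:design}
(a) Every symmetric bilinear form $T$ on $\cV_1$ with $T(a_i,1-a_i)=0$ for all $i$ can be written as $T(g,g')=\E[h(A)g(A)g'(A)]$ for some function $h$. (b) The correlation matrix $\rho$ of $A$ satisfies $\|\rho\|_\op\le2$ and $\sum_{i'\ne i}\rho_{ii'}^2\le2v_i$ for all $i$.
\end{assumption}

Part (a) says that the design satisfies no quadratic identities beyond $a_i^2=a_i$ and those implied by its linear constraints. Call a design \emph{standard} if it consists of independent blocks, each of which is a single Bernoulli unit or a completely randomized stratum with at least two units per arm. Matched pairs reduce to this case by dropping one member of each pair from the list of intervention units.

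\begin{proposition}[Standard designs]\label{prop:standard}
Every standard design satisfies Assumption~\ref{as:design}.
\end{proposition}

\begin{theorem}[Optimal bias under additive interference]\label{thm:additive}
Under Assumption~\ref{as:design}, for all $n$, $m$ and $\pi_1,\dots,\pi_m$,
\[
\tfrac14(s_1s_2+\Delta)\ \le\ \kappa_1\ \le\ 2s_1s_2+91\Delta .
\]
\end{theorem}

The two terms come from two identities, each of which limits what a single assignment can reveal about products of outcomes. The identity $a_i(1-a_i)=0$ gives $\Delta$. This is Neyman's obstacle, that no unit is both treated and untreated. The term $s_1s_2$ arises because the product of two outcomes is unchanged when the two units exchange their response functions. It vanishes when all target units share one intervention. The theorem says that, up to constants, there is no further obstacle.

The proof constructs $H$ from a singular value decomposition and linear equations. For example, consider \emph{fair coins}, meaning independent assignments with $p_i=1/2$. Let $U_1$ be the leading rank-one part of $U$, and set $\xi_i=\ip{Uz_i}{Y^\obs}$ and $\zeta_i=\ip{U_1z_i}{Y^\obs}$. The construction gives
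\[
\ip{Y^\obs}{H(A)Y^\obs}=2\xi_0^2-\zeta_0^2+\sum_{0\le i<i'\le n}z_i(A)z_{i'}(A)(2\xi_i\xi_{i'}-\zeta_i\zeta_{i'}).
\]

\begin{corollary}[Comparison with the plug-in estimator]\label{cor:plug}
Let $d=1$, and let $c_{\mathrm{plug}}$ be the least constant attained in a cluster by the variance estimator of CIZ. For all interventions, $c_{\mathrm{plug}}\ge n^2\kappa_1/(2n+2)$ under fair coins. Under complete randomization with $n_1\ge2$ treated and $n_0\ge2$ control units,
\[
c_{\mathrm{plug}}\ge\frac{\sqrt{n_1n_0}}{120}\,(2s_1s_2+91\Delta)\ge\frac{\sqrt{n_1n_0}}{120}\,\kappa_1 .
\]
\end{corollary}

\subsection{Variance estimation under interference of any fixed order}\label{sec:order}

With interactions, two response functions can exchange a factor of any degree. For $0\le e<d$, let $U^{(e)}$ be the bilinear form $(X,g)\mapsto\tau(Xg)$ on $\cM_e\times\cV_{d-e}$. Let $r_i^{(d)}$ be the product of the norms of the functionals $X\mapsto\tau(a_iX)$ and $X\mapsto\tau((1-a_i)X)$ on $\cM_{d-1}$. Define
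\[
\Gamma_d=\max_{0\le e<d}s_1(U^{(e)})\,s_2(U^{(e)})+\max_ir_i^{(d)} .
\]
This depends on the interventions only through their moments of order at most $d$. For $d=1$ it equals $s_1s_2+\max_ir_i$.

\begin{theorem}[Optimal bias under interference of order $d$]\label{thm:order}
For integers $d\ge1$, $b\ge0$ and for $\eta\in(0,1/2]$, there are constants $C$ and $n_*$ with the following property. Consider a standard design with all $p_i\in[\eta,1-\eta]$ and with at most $b$ completely randomized strata, each of size at least $n_*$. Then, for all $m$ and $\pi_1,\dots,\pi_m$,
\[
\Gamma_d/C\ \le\ \kappa_d\ \le\ C\,\Gamma_d .
\]
\end{theorem}

The number of Bernoulli units is unrestricted, so the theorem covers Bernoulli designs of every size. The difficult half is the upper bound. To choose $H$ is to assign a value to each polynomial of degree $2d$, and the value of $Y\otimes Y'$ should be close to $\tau(Y)\tau(Y')$. A polynomial can be built from such products in many ways, and $\Gamma_d$ controls only the disagreement between two factorizations at a time. Lemma~\ref{lem:glue} turns this pairwise agreement into a single choice, with no loss depending on $n$ or $m$.

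\section{Examples}\label{sec:examples}

As in CIZ, let $i^*(j)$ denote the key-intervention unit of target unit $j$.

\begin{proposition}[Exact values]\label{prop:exact}
Consider fair coins with $n\ge2$.
\begin{enumerate}
\item[(a)] If $\pi_j=\pi$ for all $j$ and $\theta_i=\sum_a\pi(a)z_i(a)$, then $\kappa_1=\max_{0\le i\le n}\theta_i^2-\min_{0\le i\le n}\theta_i^2$.
\item[(b)] For the direct effect under the actual design, which has $w_j=2z_{i^*(j)}$,
\[
\kappa_1=4(m_{(1)}+m_{(2)})/m,\qquad \kappa_d=4\quad(d\ge2),
\]
where $m_{(1)}$ and $m_{(2)}$ are the two largest of the counts $m_i=\#\{j:i^*(j)=i\}$.
\end{enumerate}
\end{proposition}

When $m=n$ and $i^*(j)=j$, the doubled estimator of \citet{lu} is $8|Y^\obs|^2/n$, so part (b) shows that it is exactly optimal in our sense. Part (b) also shows that, for this estimand, pairwise interactions cost as much as arbitrary interference.

Next consider the average potential outcome that fixes the treatment of the key unit and treats the others independently with probability $\alpha\in(0,1)$. Assume fair coins, $n\ge2$ and $m_i=m/n$. Then $U$ differs from a rank-one map by at most $2/\sqrt n$ in operator norm, and $s_1\le\sqrt{n+1}$. Hence $s_1s_2\le3$. Also $\alpha(1-\alpha)\le\Delta\le2$, so $\kappa_1$ is of order one for fixed $\alpha$.

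Neither term of Theorem~\ref{thm:additive} can be omitted. In part (a), $s_2=0$. On the other hand, let $n$ be odd, and give two halves of the target population point-mass interventions that differ in $(n+1)/2$ coordinates. Under fair coins, $s_1s_2=(n+1)/2$ while $\Delta\le2$.

Assumption~\ref{as:design}(a) cannot be omitted either. Let $z_1,\dots,z_n$ be the $n=2^t-1$ nonempty products of $t$ independent fair signs, and take the direct effect with $m=n$ and $i^*(j)=j$. The $z_i$ are pairwise independent, so $s_1s_2+\Delta$ is of order $1/n$, as for fair coins. But every function on $\Omega$ is now additive, and the proof of part (b) for $d\ge2$ gives $\kappa_1=4$.

\section{Concluding remarks}

We have determined, up to constants, how conservative a variance estimator must be under additive and low-order interference, for every stochastic intervention. The constants in Theorem~\ref{thm:additive} are not optimized. Those from our proof of Theorem~\ref{thm:order} grow quickly with $d$, and for $d\ge2$ we have not covered small strata or an unbounded number of strata. Like the theorem of CIZ, our results concern the expectation of the variance estimator. The estimator \eqref{eq:Vhat} can be negative, and its sampling variability and the coverage of the resulting intervals remain to be studied.

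\section*{Supplementary Materials}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection{Proofs of propositions and theorems}

\subsubsection{Proof of Theorem~\ref{thm:general}}

By independence, $\Var(\hat\tau_{\mathrm{HT}})=K^{-2}\sum_k\{\E\hat\tau_k^2-\tau_k(Y_k)^2\}$. A cluster therefore contributes $K^{-2}$ times
\[
\tau(Y)^2-\E\ip{Y}{HY}+\tfrac c2\|Y\|^2\in[0,\,c\|Y\|^2]
\]
to the bias of \eqref{eq:Vhat}. This proves sufficiency.

For necessity, fix a cluster and set all other outcomes to zero. Let $\phi_a(y)$ be the average of $K^2\widehat V-\hat\tau^2$ over the other clusters' assignments, when this cluster has assignment $a$ and observed outcomes $y$. Then $\Phi(Y)=\sum_af(a)\phi_a(Y(a))$ satisfies
\begin{equation}\label{eq:Phi}
0\le\Phi(Y)+\tau(Y)^2\le c\|Y\|^2\qquad(Y\in\cM_d).
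\end{equation}

We first check that each $\phi_a$ is integrable under Gaussian laws. Let $s=|\Omega|-1$. For each $a'\ne a$, choose $g_{a'}\in\cV_1$ equal to $1$ at $a$ and $0$ at $a'$. Take iterated differences of $\Phi$ at the constant function $x$, in the $s$ directions $yg_{a'}$. All terms except that of $a$ cancel, so \eqref{eq:Phi} gives
\[
|\phi_a(x)|\le2^s\max_{1\le t\le s}|\phi_a(x+ty)|+C(|x|^2+|y|^2).
\]
Given $R$, choose $M$ so that $\{x:|x|\le R+s,\ |\phi_a(x)|>M\}$ has less than $1/s$ times the volume of the unit ball. For each $|x|\le R$, some $|y|\le1$ then makes the maximum at most $M$. Thus $\phi_a$ is locally bounded. Iterating with $y=-x/|x|$ gives $|\phi_a(x)|\le C'e^{C'|x|}$, which suffices.

Identify quadratic forms on $\cM_d$ with self-adjoint operators. The forms $\E\ip{Y}{HY}$ make up a subspace containing the identity, and $\kappa_d/2$ is the operator-norm distance from the form $\tau^2$ to this subspace. Suppose $\kappa_d>0$. By duality, there is a self-adjoint $\Psi$ of trace norm one that is orthogonal to the subspace and whose pairing with $\tau^2$ is $\kappa_d/2$. Since $\tr\Psi=0$, its positive and negative parts $\Psi_\pm$ have trace $1/2$.

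Let $Y_\pm$ be centered Gaussian elements of $\cM_d$ with covariances $2\Psi_\pm$. Taking $H$ supported at a single $a$ shows that $Y_+(a)$ and $Y_-(a)$ have the same covariance, hence the same law. So $\Phi(Y_+)$ and $\Phi(Y_-)$ have the same mean. Averaging \eqref{eq:Phi} over the two Gaussian laws gives
\[
\kappa_d=\E\{\Phi(Y_+)+\tau(Y_+)^2\}-\E\{\Phi(Y_-)+\tau(Y_-)^2\}\le c\,\E\|Y_+\|^2=c.\qed
\]

\subsubsection{Lower bounds from identities, and proof of Corollary~\ref{cor:unbiased}}

For an optimal $H$, the symmetric bilinear form $\tau(Y)\tau(Y')-\E\ip{Y}{HY'}$ has norm $\kappa_d/2$. Hence, for any design and any $Y_t,Y_t'\in\cM_d$,
\begin{equation}\label{eq:identity}
\sum_tY_t\otimes Y_t'=0\ \text{ on }\Omega\quad\Longrightarrow\quad\Bigl|\sum_t\tau(Y_t)\tau(Y_t')\Bigr|\le\frac{\kappa_d}2\sum_t\|Y_t\|\|Y_t'\| .
\end{equation}
Note that $\tau(xg)=\ip{x}{Ug}$ for $x\in\R^m$ and $g\in\cV_1$. Write $Ug_t=s_tx_t$ for a singular value decomposition. The identities
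\[
x_1g_1\otimes x_2g_2-x_1g_2\otimes x_2g_1=0,\qquad q_ia_i\otimes\bar q_i(1-a_i)=0
\]
give
\begin{equation}\label{eq:easy}
s_1s_2\le\kappa_d,\qquad r_i\le\kappa_d\sqrt{v_i}/2 .
\end{equation}

By Theorem~\ref{thm:general}, an unbiased estimator exists exactly when $\kappa_d=0$ in every cluster. In that case $U$ has rank one by \eqref{eq:easy}. Since $U1$ is the all-ones vector, $\pi_j(a_i=1)$ does not depend on $j$. Since $r_i=0$, this probability is $0$ or $1$. Conversely, if every $\pi_j$ is the point mass at $a$, then $\tau(Y)^2=f(a)\E\hat\tau^2$, so $\kappa_d=0$. \qed

\subsubsection{Proof of Proposition~\ref{prop:standard}}

We use the following theorem of \citet{gottlieb}. On the \emph{slice} $\{a\in\{0,1\}^n:\sum_ia_i=n_1\}$, the squarefree monomials of degree exactly $s$ are linearly independent if $s\le\min(n_1,n-n_1)$.

Assumption~\ref{as:design}(a) says that the kernel of the multiplication map $\mathrm{Sym}^2\cV_1\to\cV_2$ is spanned by the symmetric products $a_i\odot(1-a_i)$. For one Bernoulli unit the kernel has dimension one, so this holds. For one stratum of size $n$, the $a_i$ form a basis of $\cV_1$, and by Gottlieb's theorem the kernel has dimension at most $\binom{n+1}2-\binom n2=n$. The $n$ products are independent, because only the $i$th involves $a_i\odot a_i$, with coefficient $1/n_1-1\ne0$.

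For several blocks, write $\cV_1=\R\oplus\bigoplus_hW_h$, where $W_h$ consists of the centered linear functions of block $h$. By independence, multiplication is injective on $W_h\otimes W_{h'}$ for $h\ne h'$, with image orthogonal to the images of the other summands. A kernel element is therefore a sum of single-block terms. Their images are functions of independent blocks with sum zero, so they are constants. Subtracting multiples of $1\odot1$ puts each term in the kernel of its block. This proves (a).

The matrix $\rho$ is block diagonal. In a stratum of size $n\ge4$, its off-diagonal entries are $-1/(n-1)$, so its norm is $n/(n-1)\le2$. Also $\sum_{i'\ne i}\rho_{ii'}^2=1/(n-1)\le4(n-2)/n^2\le2v_i$. \qed

\subsubsection{Proof of Theorem~\ref{thm:additive}}

The choice of $L$ gives
\begin{equation}\label{eq:L}
\sum_{i\in L}v_i\le\tfrac12,\qquad r_i\le\Delta/2\quad(i\in L),\qquad r_i/v_i\le2\Delta\quad(i\notin L).
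\end{equation}

\paragraph{Lower bound.}
Exchanging $a_i$ and $1-a_i$ where necessary, assume $p_i\le1/2$, so that $p_i\le2v_i$. Fix a unit vector $x\in\R^m$. With sums over $i\in L$, put
\[
y_i=\ip{x}{\bar q_i}q_i/v_i,\qquad X=\sum y_ia_i,\qquad \sigma^2=\sum v_i|y_i|^2=\sum|q_i|^2\ip{x}{\bar q_i}^2/v_i .
\]
By Cauchy--Schwarz, $\sum p_i|y_i|\le\sqrt2\sigma$. Hence $\|X\|^2\le2\sigma^2+\|\rho\|_\op\sigma^2\le4\sigma^2$. Applying \eqref{eq:identity} to $X\otimes x-\sum y_ia_i\otimes xa_i=0$ gives
\[
\sigma^2=\sum\ip{y_i}{q_i}\ip{x}{\bar q_i}\le\tfrac12\kappa_1(2+\sqrt2)\sigma,\qquad\text{so}\quad\sigma^2\le3\kappa_1^2 .
\]
Let $\Pi$ project onto the span of $U1$ and the leading singular vector $x_1$. Summing the last bound over an orthonormal basis of this span gives $\sum|q_i|^2|\Pi\bar q_i|^2/v_i\le6\kappa_1^2$.

Since $q_i+\bar q_i=U1$, we have $|(I-\Pi)\bar q_i|=|(I-\Pi)q_i|\le s_2\sqrt{p_i}$. Also $|q_i|\le s_1\sqrt{p_i}$. By \eqref{eq:easy} and \eqref{eq:L},
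\[
\Delta^2\le6\kappa_1^2+s_1^2s_2^2\sum p_i^2/v_i\le8\kappa_1^2 .
\]
Thus $s_1s_2+\Delta\le4\kappa_1$.

\paragraph{Upper bound.}
Let $T$ be a symmetric bilinear map on $\cV_1$ whose values are symmetric matrices. For $Y=\sum_ty_tg_t$, put $Q_T(Y)=\sum_{t,t'}\ip{y_t}{T(g_t,g_{t'})y_{t'}}$. This does not depend on the representation of $Y$. If $T(a_i,1-a_i)=0$ for all $i$, then Assumption~\ref{as:design}(a), applied entrywise, gives an $H$ with $Q_T(Y)=\E\ip{Y}{HY}$. We construct such a $T$ as $T_0-T_1$.

With $U_1$ the leading rank-one part of $U$, define
\[
T_0(g,g')=Ug\otimes Ug'+Ug'\otimes Ug-U_1g\otimes U_1g' .
\]
The second term is a partial transpose, whose spectrum is familiar in quantum information \citep{vidal}. Expanding $Y$ in an orthonormal basis of right singular vectors $g_t$ gives
\begin{equation}\label{eq:T0}
|Q_{T_0}(Y)-\tau(Y)^2|=\Bigl|\sum_{(t,t')\ne(1,1)}s_ts_{t'}\ip{y_t}{x_{t'}}\ip{y_{t'}}{x_t}\Bigr|\le s_1s_2\|Y\|^2 .
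\end{equation}

It remains to cancel the matrices $R_i=T_0(a_i,1-a_i)$, which satisfy $\|R_i\|_\op\le3r_i$. Let $B_i=(1-2p_i)R_i/\sqrt{v_i}$ for $i\in L$, and $B_i=0$ otherwise. Then $\sum_i\|B_i\|_\op^2\le9\Delta^2$. For symmetric matrices $M_i$ to be chosen, set
\[
T_1(g,g')=\sum_iB_i\bigl(\E g\,\E[g'z_i]+\E g'\,\E[gz_i]\bigr)-\sum_iM_i\,\E[gz_i]\,\E[g'z_i].
\]
Since $\E[a_iz_{i'}]=\sqrt{v_i}\rho_{ii'}$, the equations $T_1(a_i,1-a_i)=R_i$ read
\[
M_i+\sum_{i'\ne i}\rho_{ii'}^2M_{i'}=\frac{R_i-(1-2p_i)\sqrt{v_i}B_i}{v_i}-\frac{1-2p_i}{\sqrt{v_i}}\sum_{i'\ne i}\rho_{ii'}B_{i'} .
\]
The first term on the right is $4R_i$ for $i\in L$ and $R_i/v_i$ otherwise. By \eqref{eq:L} its norm is at most $6\Delta$. The second has norm at most $3\sqrt2\Delta$, by Cauchy--Schwarz and Assumption~\ref{as:design}(b). Since $\sum_{i'\ne i}\rho_{ii'}^2\le1/2$, the Neumann series gives a solution with $\max_i\|M_i\|_\op\le2(6+3\sqrt2)\Delta$.

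Finally, $\|\rho\|_\op\le2$ implies $\sum_i|\E[Yz_i]|^2\le2\|Y-\E Y\|^2$. Therefore
\[
|Q_{T_1}(Y)|\le6\sqrt2\Delta\,|\E Y|\,\|Y-\E Y\|+4(6+3\sqrt2)\Delta\|Y\|^2\le(24+15\sqrt2)\Delta\|Y\|^2 .
\]
Since $2(24+15\sqrt2)<91$, combining this with \eqref{eq:T0} proves the theorem. \qed

\subsubsection{Proofs of Corollary~\ref{cor:plug} and Proposition~\ref{prop:exact}}

If $\tau(Y)^2-\E\ip{Y}{HY}$ ranges over an interval of length $c$ on the unit sphere of $\cM_d$, then adding a multiple of the identity to $H$ shows that $\kappa_d\le c$.

Under fair coins, let $u_i=Uz_i$, $\tilde w=\sum_{i=0}^nu_iz_i$ and $Y=\sum_{i=0}^ny_iz_i$. The choice $H=\tilde w\otimes\tilde w$ gives
\begin{equation}\label{eq:fair}
\E\ip{Y}{HY}-\tau(Y)^2=\sum_{0\le i<i'\le n}\bigl(\ip{u_i}{y_{i'}}+\ip{u_{i'}}{y_i}\bigr)^2\in[0,\,2s_1^2\|Y\|^2].
\end{equation}
Hence $\kappa_1\le2s_1^2$ under fair coins.

\paragraph{Corollary~\ref{cor:plug}.}
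Let $g=(g_1,\dots,g_N)^\top$ be an orthonormal basis of $\cV_1$. Here $N=n+1$ for fair coins and $N=n$ for complete randomization. By symmetry, $g(a)^\top g(a)=N$ for every $a\in\Omega$. The estimator of CIZ is the variance that $\hat\tau$ would have under the imputed outcomes $a\mapsto\{g(a)^\top g(A)\}Y^\obs$.

Write the variance of $\hat\tau$ under $Y=(\beta^\top g)x_1$ as $\beta^\top\Sigma\beta$. Under $Y=x_1g_t$, the plug-in estimate is $g_t(A)^2\,g(A)^\top\Sigma g(A)$. Summed over $t$, its expectation is $N\tr\Sigma$, whereas the true variances sum to $\tr\Sigma$. Moreover, by Bessel's inequality,
\[
\tr\Sigma=N\,\E\ip{w}{x_1}^2-s_1^2\ge(N-1)s_1^2 .
\]
Thus $c_{\mathrm{plug}}\ge(N-1)^2s_1^2/N$, which settles fair coins.

Under complete randomization, $v_i=v=n_1n_0/n^2$, $r_i\le s_1^2\sqrt v$ and $|L|\le1/(2v)$. So $\Delta\le s_1^2/\sqrt{2v}$ and $2s_1s_2+91\Delta\le66s_1^2/\sqrt v$. The claim follows from $(n-1)^2/n^2\ge9/16$.

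\paragraph{Proposition~\ref{prop:exact}(a).}
Write $m^{-1}\sum_jY_j=\bar Y=\sum_i\beta_iz_i$. Let $\theta_*^2=\min_i\theta_i^2$ and $h=\theta_*^2+\sum_{0\le i<i'\le n}\theta_i\theta_{i'}z_iz_{i'}$. Then
\[
\tau(Y)^2-\E[h\bar Y^2]=\sum_i(\theta_i^2-\theta_*^2)\beta_i^2 ,
\]
and $\sum_i\beta_i^2\le\|Y\|^2$. This gives the upper bound. For the lower bound, apply \eqref{eq:identity} to $xz_i\otimes xz_i-xz_{i'}\otimes xz_{i'}=0$, with $x$ the all-ones vector.

\paragraph{Proposition~\ref{prop:exact}(b).}
Here $u_0=0$, and the other $u_i$ are orthogonal with $|u_i|^2=4m_i/m$. Label the units so that $m_1$ and $m_2$ are the largest counts, and put $c=|u_1|^2+|u_2|^2$. Let $e_i=u_i/|u_i|$, or $e_i=0$ if $u_i=0$. Each summand in \eqref{eq:fair} is at most $c(\ip{e_i}{y_{i'}}^2+\ip{e_{i'}}{y_i}^2)$, so $\kappa_1\le c$.

The outcomes $Y=u_1z_1+u_2z_2$ and $Y'=z_1z_2Y=u_1z_2+u_2z_1$ satisfy $Y\otimes Y=Y'\otimes Y'$. They have $\tau(Y)=\|Y\|^2=\|Y'\|^2=c$ and $\tau(Y')=0$. So $\kappa_1\ge c$ by \eqref{eq:identity}. For $d\ge2$, the same argument with $Y=w$ and $Y'=z_1w$ gives $\kappa_d\ge4$. Taking $H=0$ gives $\kappa_d\le\|w\|^2=4$. \qed

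\subsubsection{A gluing lemma}

Let $E_t$, $t\in P$, be finitely many finite-dimensional Euclidean spaces, and write $E_B=\bigotimes_{t\in B}E_t$. For $F\in E_P$, let $\rk_BF$ be the rank of $F$ as a bilinear form on $E_B\times E_{P\setminus B}$. For a partition $\lambda$ of $P$, define, as in \citet{latala},
\[
\|F\|_\lambda=\sup\Bigl\{F\Bigl(\bigotimes_{B\in\lambda}h_B\Bigr):h_B\in E_B,\ \|h_B\|=1\Bigr\}.
\]
Write $\lambda\le\mu$ if $\lambda$ refines $\mu$, in which case $\|F\|_\lambda\le\|F\|_\mu$. Write $\lambda\wedge\mu$ for the coarsest common refinement. A \emph{cut} is a partition into two blocks, and its norm is an operator norm.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\mathcal C$ be a family of cuts. For each $\sigma\in\mathcal C$, let $F_\sigma\in E_P$ have rank at most one across $\sigma$. Suppose that $\|F_\sigma-F_{\sigma'}\|_{\sigma\wedge\sigma'}\le\varepsilon$ for all $\sigma,\sigma'\in\mathcal C$. Then there is $G\in E_P$ with $\|G-F_\sigma\|_\sigma\le C\varepsilon$ for all $\sigma\in\mathcal C$, where $C$ depends only on $|P|$.
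\end{lemma}

\begin{proof}
We use Auerbach's maximal-volume argument. A compact set spanning a finite-dimensional space contains a basis in which every element of the set has coordinates in $[-1,1]$: maximize the absolute determinant and apply Cramer's rule.

\emph{Claim 1. If $\rk_B\Theta\le r$ for all $B\in\lambda$, then $\|\Theta\|_\sigma\le r^{|\lambda|}\|\Theta\|_{\lambda\wedge\sigma}$ for every cut $\sigma$.}

We have $\Theta\in\bigotimes_{B\in\lambda}W_B$ with $W_B\subseteq E_B$ of dimension at most $r$. View the elements of $W_B$ as matrices by splitting $B$ according to $\sigma$, where one side may be empty. The functionals $\theta\mapsto\theta(h\otimes h')$, with $h$ and $h'$ unit vectors on the two sides, span $W_B^*$. Choose a maximal-volume basis among them. Its dual basis consists of matrices of operator norm at most one. Expand $\Theta$ in tensor products of these dual bases. There are at most $r^{|\lambda|}$ products, each has $\sigma$-norm at most one, and each coefficient is at most $\|\Theta\|_{\lambda\wedge\sigma}$ in absolute value.

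\emph{Claim 2. Let $B$ and $B'$ be unions of blocks of $\lambda$. If $\rk_BF\le r$, $\rk_{B'}F'\le r'$ and $\|F-F'\|_\lambda\le\delta$, then some $F''$ has $\rk_{B\cap B'}F''\le rr'$ and $\|F-F''\|_\lambda\le r\delta$.}

The case $\delta=0$ is a known rank inequality; see \citet{cadney}, and \citet{karam} for generalizations. Let $h$ range over tensor products of unit vectors on the blocks of $\lambda$ outside $B$. The contractions $F(\cdot,h)$ span a subspace of $E_B$ of dimension at most $r$. Choose a maximal-volume basis $F(\cdot,h_u)$ among them. Then $F(\cdot,h)=\sum_uc_u(h)F(\cdot,h_u)$ for linear functionals $c_u$ that are bounded by one on such products. Define
\[
F''(\cdot,h)=\sum_uc_u(h)F'(\cdot,h_u).
\]
Then $\|F-F''\|_\lambda\le r\delta$. Since $h_u$ is a product over blocks, $F'(\cdot,h_u)$ has rank at most $r'$ between $B\cap B'$ and $B\setminus B'$. This proves the claim.

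From here on, ``bounded'' and $\lesssim$ refer to constants depending only on $|P|$, and all cuts belong to $\mathcal C$. List the partitions that are meets of nonempty subfamilies of $\mathcal C$, placing each after those that strictly refine it. We process them in this order, maintaining tensors $G$ and $R_\sigma$ such that, for every cut $\sigma$:
\begin{enumerate}
\item[(i)] $R_\sigma$ has bounded rank across $\sigma$;
\item[(ii)] $\|F_\sigma-G-R_\sigma\|_\sigma\lesssim\varepsilon$;
\item[(iii)] $\|R_\sigma\|_\mu\lesssim\varepsilon$ for every processed $\mu\le\sigma$.
\end{enumerate}
Initially $G=0$ and $R_\sigma=F_\sigma$. The constants may grow at each step, but the number of steps is bounded. At the end, (ii) and (iii) with $\mu=\sigma$ prove the lemma.

Let $\lambda$ be the next partition, and fix a cut $\sigma_0\ge\lambda$. By (ii) and the hypothesis, $\|R_\sigma-R_{\sigma_0}\|_\lambda\lesssim\varepsilon$ for all cuts $\sigma\ge\lambda$. Each block $B\in\lambda$ is an intersection of sides of such cuts. Repeated use of Claim~2 therefore gives a tensor $R^B$ with $\rk_BR^B$ bounded and $\|R^B-R_{\sigma_0}\|_\lambda\lesssim\varepsilon$.

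Let $\Pi_B$ be the orthogonal projection of $E_B$ onto the span of the contractions of $R^B$, and let $\Theta=(\bigotimes_{B\in\lambda}\Pi_B)R_{\sigma_0}$. Both $\Pi_B$ and $I-\Pi_B$ are contractions for $\|\cdot\|_\lambda$, and $(I-\Pi_B)R^B=0$. Telescoping over the blocks gives
\begin{equation}\label{eq:glue1}
\|R_\sigma-\Theta\|_\lambda\lesssim\varepsilon\qquad(\sigma\ge\lambda).
\end{equation}
Also $\rk_B\Theta$ is bounded for every $B\in\lambda$. If $\sigma\not\ge\lambda$, then $\lambda\wedge\sigma$ has been processed and refines $\sigma_0$. By Claim~1, \eqref{eq:glue1} and (iii),
\begin{equation}\label{eq:glue2}
\|\Theta\|_\sigma\lesssim\|\Theta\|_{\lambda\wedge\sigma}\le\|\Theta-R_{\sigma_0}\|_\lambda+\|R_{\sigma_0}\|_{\lambda\wedge\sigma}\lesssim\varepsilon\qquad(\sigma\not\ge\lambda).
\end{equation}

Now add $\Theta$ to $G$, subtract it from $R_\sigma$ for each $\sigma\ge\lambda$, and leave the other $R_\sigma$ unchanged. Property (i) persists, and (ii) persists by \eqref{eq:glue2}. Property (iii) for $\mu=\lambda$ is \eqref{eq:glue1}. An earlier $\mu$ satisfies $\mu\not\ge\lambda$ and is a meet of cuts, so some cut $\sigma'\ge\mu$ has $\sigma'\not\ge\lambda$. Then $\|\Theta\|_\mu\le\|\Theta\|_{\sigma'}\lesssim\varepsilon$, and (iii) persists for $\mu$.
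\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:order} for Bernoulli designs}

Write $\Gamma=\Gamma_d$. Constants in $\lesssim$ now depend only on $d$, $\eta$ and $b$.

\paragraph{Lower bound.}
Hypercontractivity \citep[Theorem~10.21]{odonnell} gives $(\E g^4)^{1/4}\lesssim\|g\|$ for $g\in\cV_d$. By Cauchy--Schwarz,
\begin{equation}\label{eq:product}
\|Xg\|\lesssim\|X\|\|g\|\qquad(X\in\cM_e,\ g\in\cV_{d-e}).
\end{equation}
The product of the two largest singular values is the largest $2\times2$ minor on unit vectors:
\begin{equation}\label{eq:minor}
s_1(U^{(e)})s_2(U^{(e)})=\sup\bigl|\tau(Xg)\tau(X'g')-\tau(Xg')\tau(X'g)\bigr|,
\end{equation}
where $X,X'\in\cM_e$ and $g,g'\in\cV_{d-e}$ have norm one. Apply \eqref{eq:identity} to $Xg\otimes X'g'-Xg'\otimes X'g=0$, and to $a_iX\otimes(1-a_i)X'=0$ with $X,X'\in\cM_{d-1}$. With \eqref{eq:product}, this gives $\Gamma\lesssim\kappa_d$.

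\paragraph{Upper bound, step 1: decoupling.}
The monomials $z^S=\prod_{i\in S}z_i$ are orthonormal. For $|S|\le d$, define $u_S\in\R^m$ by $\tau(xz^S)=\ip{x}{u_S}$. We use random partitions, a standard decoupling device \citep{pena}. Give the intervention units independent uniform colors $\omega(i)\in\{1,\dots,2d\}$, and call a set of units \emph{rainbow} if its colors are distinct.

Fix $\omega$. Let $P=\{0,0',1,\dots,2d\}$ and $E_0=E_{0'}=\R^m$. For a color $t$, let $E_t$ be spanned by $1$ and the $z_i$ of that color. For each set $J$ of $d$ colors, define
\[
F_J(x,x',h_1,\dots,h_{2d})=\tau\Bigl(x\prod_{t\in J}h_t\Bigr)\,\tau\Bigl(x'\prod_{t\in J^c}h_t\Bigr).
\]
This tensor has rank at most one across the cut $\sigma_J$ with sides $\{0\}\cup J$ and $\{0'\}\cup J^c$.

For $J\ne J'$, let $e=|J\cap J'|$. The blocks of $\sigma_J\wedge\sigma_{J'}$ are
\[
\{0\}\cup(J\cap J'),\qquad\{0'\}\cup(J\cup J')^c,\qquad J\setminus J',\qquad J'\setminus J .
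\]
By independence, multiplication embeds the first two tensor spaces isometrically in $\cM_e$, and the last two in $\cV_{d-e}$. On a product of unit vectors from these spaces, $F_J-F_{J'}$ is a minor as in \eqref{eq:minor}. So Lemma~\ref{lem:glue} applies with $\varepsilon=\Gamma$ and gives a tensor $G^\omega$.

For a rainbow set $T$, define a matrix $\Lambda^\omega(T)$ by $\ip{x}{\Lambda^\omega(T)x'}=G^\omega(x,x',h_1,\dots,h_{2d})$. Here $h_t=z_i$ if $i\in T$ has color $t$, and $h_t=1$ if $T$ has no unit of that color. Let $Z^{\omega,J}$ be the block matrix, indexed by sets of size at most $d$, with $(S,S')$ block
\[
\Lambda^\omega(S\cup S')-u_S\otimes u_{S'}
\]
when $S$ and $S'$ are rainbow with colors in $J$ and $J^c$ respectively, and zero otherwise. It is the matrix of $G^\omega-F_J$ across $\sigma_J$, so $\|Z^{\omega,J}\|_\op\lesssim\Gamma$.

\paragraph{Step 2: disjoint pairs.}
For $|T|\le2d$, let $\Lambda(T)$ be the conditional mean of $\Lambda^\omega(T)$ given that $T$ is rainbow. Define
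\[
Z(S,S')=1\{S\cap S'=\emptyset\}\,\{\Lambda(S\cup S')-u_S\otimes u_{S'}\}.
\]
On the blocks with $|S|=s$ and $|S'|=s'$, counting the admissible $J$ gives
\[
\E_\omega\sum_JZ^{\omega,J}=\binom{2d-s-s'}{d-s}\frac{(2d)!}{(2d-s-s')!\,(2d)^{s+s'}}\;Z .
\]
The factor is positive and depends only on $d,s,s'$. Summing over the $(d+1)^2$ pairs of sizes gives $\|Z\|_\op\lesssim\Gamma$.

\paragraph{Step 3: overlapping pairs.}
Let $H=\sum_{|T|\le2d}\Lambda(T)z^T$. Symmetrizing $H$ does not change $\ip{Y}{HY}$, so it suffices to bound, for $Y=\sum_Sy_Sz^S$,
\begin{equation}\label{eq:error}
\E\ip{Y}{HY}-\tau(Y)^2=\sum_{S,S'}\bigl\langle y_S,\{\E[Hz^Sz^{S'}]-u_S\otimes u_{S'}\}y_{S'}\bigr\rangle .
\end{equation}
We have $z_i^2=1+\gamma_iz_i$ with $\gamma_i=(1-2p_i)/\sqrt{v_i}$, and $|z_i|,|\gamma_i|\lesssim1$. Write $I=S\cap S'$, $R=S\setminus I$ and $R'=S'\setminus I$. The matrix in braces equals
\begin{equation}\label{eq:overlap}
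\sum_{I_0\subseteq I}\Bigl(\prod_{i\in I_0}\gamma_i\Bigr)Z(R\cup I_0,R')+B_I(R,R').
\end{equation}
Here $B_I$ is the block matrix of the bilinear form
\[
(X,X')\mapsto\tau((z^I)^2X)\,\tau(X')-\tau(z^IX)\,\tau(z^IX'),
\]
on those $X,X'\in\cM_{d-|I|}$ that do not depend on the units in $I$.

We claim that $\|B_I\|_\op\lesssim\Gamma$. Move the factors $z_i$, $i\in I$, from the first argument to the second, one at a time. Each move contributes
\[
\tau(z_i^2X_1)\tau(X_2)-\tau(z_iX_1)\tau(z_iX_2),
\]
where $X_1,X_2\in\cM_{d-1}$ satisfy $\|X_1\|\lesssim\|X\|$ and $\|X_2\|\lesssim\|X'\|$. Writing $z_i=\alpha a_i+\alpha'(1-a_i)$, this contribution equals
\[
(\alpha-\alpha')\bigl\{\alpha\,\tau(a_iX_1)\tau((1-a_i)X_2)-\alpha'\,\tau((1-a_i)X_1)\tau(a_iX_2)\bigr\}.
\]
Its absolute value is $\lesssim r_i^{(d)}\|X\|\|X'\|$, which proves the claim.

Put $N_I=\sum_{S\supseteq I}|y_S|^2$. For fixed $I$, the $Z$ terms of \eqref{eq:overlap} come from at most $2^d$ submatrices of $Z$, and contribute $\lesssim\Gamma N_I$ to \eqref{eq:error} in absolute value. The $B_I$ term is summed only over disjoint $R,R'$. Using $1\{R\cap R'=\emptyset\}=\sum_{I'\subseteq R\cap R'}(-1)^{|I'|}$, it contributes $\lesssim\Gamma\sum_{I':I'\cap I=\emptyset}N_{I\cup I'}$. The sum of $N_{I\cup I'}$ over disjoint pairs $(I,I')$ is at most $3^d\|Y\|^2$. Hence $\kappa_d\lesssim\Gamma$. \qed

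\subsubsection{Proof of Theorem~\ref{thm:order} with completely randomized strata}

We prove the theorem together with \eqref{eq:product}, by induction on the number of strata. Select one stratum. In this proof, $n$ is its size, $n_1=pn$ is its number of treated units, and $i$ ranges over its units. Let $f^\circ$ be the design in which these units are instead independent Bernoulli$(p)$, and mark its norms and other quantities by $\circ$. The induction hypothesis applies to $f^\circ$, with each $\pi_j$ extended by zero. Put $\ell=n^{-1/2}\sum_iz_i$, so that $\Omega$ is the subset of $\Omega^\circ$ where $\ell=0$.

\paragraph{Step 1: comparing norms.}
For $e\le d$ and large $n$, we claim that:
\begin{enumerate}
\item[(R)] every $g\in\cV_e^\circ$ satisfies $\|g\|\lesssim\|g\|_\circ$;
\item[(E)] every $g\in\cV_e$ has an extension $g^\circ\in\cV_e^\circ$ with $\|g^\circ\|_\circ\lesssim\|g\|$.
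\end{enumerate}
We condition on the other blocks. This is enough, because the extension below is linear and does not raise degrees.

For (R), the function $\varphi(t)=\E^\circ[g^2\mid\ell=t]$ agrees on the support of $\ell$ with a polynomial of degree at most $2d$, and $\varphi(0)=\|g\|^2$. By the Berry--Esseen theorem, $\ell$ falls in each interval $[2u,2u+1]$, $0\le u\le2d$, with probability bounded below. Each interval thus contains a point where $0\le\varphi\lesssim\|g\|_\circ^2$. Lagrange interpolation then bounds $\varphi(0)$.

For (E), we use \citet[Theorems~3.1 and~3.2]{filmus}. For each $s\le n/2$ there are $\binom ns-\binom n{s-1}$ multilinear polynomials $\chi$ of degree $s$, all mutually orthogonal under every exchangeable law, such that
\[
\E\chi^2=c_\chi\,\E\prod_{u=1}^s(a_{2u-1}-a_{2u})^2
\]
with $c_\chi>0$ independent of the law. The last expectation is $\{2p(1-p)\}^s$ under $f^\circ$. Under $f$ it is $2^s(n_1)_s(n-n_1)_s/(n)_{2s}$, in falling factorials. For $s\le d$ and large $n$ the ratio lies in $[1/2,2]$. On the slice, the functions of degree at most $e$ are spanned by the $\binom ne$ squarefree monomials of degree $e$. The $\chi$ of degree at most $e$ therefore form an orthogonal basis of that space, and expansion in this basis gives (E).

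Together, (R) and (E) transfer \eqref{eq:product} from $f^\circ$ to $f$. The lower bound $\Gamma\lesssim\kappa_d$ follows as before. Also, (R) and \eqref{eq:minor} give $\Gamma^\circ\lesssim\Gamma$.

\paragraph{Step 2: dividing by $\ell$.}
For $0\le s\le2d$, let $\cP_s$ be the space of $m\times m$ matrices with entries in $\cV_s^\circ$, and let $\cP_{-1}=\{0\}$. Equip $\cP_s$ with the norm
\[
\|F\|_{(s)}=\inf\Bigl\{\sum_t\|X_t\|_\circ\|X_t'\|_\circ:F=\sum_tX_t\otimes X_t'\Bigr\},
\]
where $X_t\in\cM^\circ_{e_t}$ and $X_t'\in\cM^\circ_{e_t'}$, with $e_t,e_t'\le d$ and $e_t+e_t'\le s$. We show that, for large $n$,
\begin{equation}\label{eq:division}
\|G\|_{(2d-1)}\lesssim\|\ell G\|_{(2d)}\qquad(G\in\cP_{2d-1}).
\end{equation}

For $s<2d$, multiplication by $\ell$ is bounded from $\cP_s$ to $\cP_{s+1}$: attach $\ell$ to a factor of degree less than $d$ and use \eqref{eq:product}.

Let $\partial_iX$ be the coefficient of $z_i$ when $X$ is written as an affine function of $z_i$. Then $\sum_i\|\partial_iX\|_\circ^2\le d\|X\|_\circ^2$ on $\cM_d^\circ$. With $\gamma$ the common value of the $\gamma_i$,
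\[
\partial_i(X\otimes X')=\partial_iX\otimes X'+X\otimes\partial_iX'+(\gamma-2z_i)\,\partial_iX\otimes\partial_iX' .
\]
Put $D=n^{-1/2}\sum_i\partial_i$ and $\mathcal N=\sum_iz_i\partial_i$. On $\cM_d^\circ$ these have norms at most $\sqrt d$ and $d$. The product rule and Cauchy--Schwarz then show that $D:\cP_s\to\cP_{s-1}$ and $\mathcal N:\cP_s\to\cP_s$ have norms $\lesssim1$. The product rule also gives
\[
D(\ell G)=\ell DG+G+\Xi G,\qquad\Xi=\gamma n^{-1/2}D-2n^{-1}\mathcal N ,
\]
and $\Xi$ has norm $\lesssim n^{-1/2}$ on each $\cP_s$. By induction,
\[
D^t(\ell G)=\ell D^tG+tD^{t-1}G+\sum_{u=0}^{t-1}D^{t-1-u}\,\Xi\,D^uG .
\]
Multiply by $(-\ell)^{t-1}/t!$ and sum over $1\le t\le2d$. The first two terms telescope, and $D^{2d}G=0$. Hence
\[
\Bigl\|G-\sum_{t=1}^{2d}\frac{(-\ell)^{t-1}}{t!}D^t(\ell G)\Bigr\|_{(2d-1)}\lesssim n^{-1/2}\|G\|_{(2d-1)} .
\]
The sum has norm $\lesssim\|\ell G\|_{(2d)}$, so \eqref{eq:division} holds for large $n$.

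It follows that $\ell\cP_{2d-1}$ is exactly the set of elements of $\cP_{2d}$ that vanish on $\Omega$. Indeed, consider polynomials in the selected stratum alone, of degree at most $s\le2d$. By Gottlieb's theorem, those that vanish on the slice form a space of dimension at most $\sum_{t<s}\binom nt$. By \eqref{eq:division}, the multiples of $\ell$ by polynomials of degree less than $s$ already have this dimension. To include the other blocks, expand in a basis of their functions that is adapted to the filtration by degree, and apply this to each coefficient.

\paragraph{Step 3: correcting the weights.}
Let $H^\circ$ be optimal for $f^\circ$, and put $\Lambda^\circ(F)=\E^\circ\tr(H^\circ F)$. By the induction hypothesis and Step~1,
\[
|\Lambda^\circ(Y\otimes Y')-\tau(Y)\tau(Y')|\lesssim\Gamma\|Y\|_\circ\|Y'\|_\circ\qquad(Y,Y'\in\cM_d^\circ).
\]
Since $\tau(\ell X)=0$ for every $X$, attaching $\ell$ to a factor of degree less than $d$ gives
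\[
|\Lambda^\circ(\ell G)|\lesssim\Gamma\|G\|_{(2d-1)}\lesssim\Gamma\|\ell G\|_{(2d)} .
\]
By the Hahn--Banach theorem, the restriction of $\Lambda^\circ$ to $\ell\cP_{2d-1}$ extends to a functional $\Lambda'$ on $\cP_{2d}$ of norm $\lesssim\Gamma$. By Step~2, $(\Lambda^\circ-\Lambda')(F)$ depends only on the restriction of $F$ to $\Omega$. It therefore equals $\E\tr(HF)$ for some matrix-valued function $H$ on $\Omega$.

For $Y\in\cM_d$, take the extension $Y^\circ$ given by (E). Then
\[
|\E\ip{Y}{HY}-\tau(Y)^2|\le|\Lambda^\circ(Y^\circ\otimes Y^\circ)-\tau(Y)^2|+|\Lambda'(Y^\circ\otimes Y^\circ)|\lesssim\Gamma\|Y\|^2 .
\]
Symmetrizing $H$ gives $\kappa_d\lesssim\Gamma$ and completes the induction. \qed

\end{document}
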